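\documentclass[10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\DeclareMathOperator{\dv}{div}

\title[Frustrated magnets under non-Lipschitz and non-Galilean currents]{Stochastic Landau-Lifshitz-Gilbert equations for frustrated magnets under non-Lipschitz and non-Galilean currents}
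\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Landau-Lifshitz-Gilbert equation with bi-harmonic exchange, driven by a spin current that is white in time. For Galilean invariant noise we prove global existence, pathwise uniqueness and moment bounds of exponential type when the noise takes values in $H^2$ in dimension two and in $H^{7/3}$ in dimension three. The previous hypothesis was $H^4$, and the two-dimensional exponent is optimal. For non-Galilean noise we construct a unique maximal solution. It is global in dimension one. In dimensions two and three we bound the probability of blow-up, but we do not show that it vanishes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Competing exchange interactions can stabilise skyrmions in two dimensions and hopfions in three \cite{Su,Li,BM}. A continuum model for such a frustrated magnet is the energy
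\[
E(M)=\frac12\int\big(|\Delta M|^2-|\nabla M|^2+h|M-e_3|^2\big)\dd x,\qquad |M|=1 .
\]
For $d\le3$ a bound in $H^2$ controls the modulus of continuity of $M$. A topological pattern therefore survives for as long as this norm stays finite, and the question is whether a random current can drive the norm to infinity.

The dynamics is given by the Landau-Lifshitz-Gilbert equation (LLG) with spin transfer torques. With $\boldsymbol H=-\Delta^2M-\Delta M+he_3$, a mean current $v$ and a fluctuation $\xi$ that is white in time, it reads
\begin{equation}\label{intro}
\begin{aligned}
\partial_tM={}&-M\times\boldsymbol H-\alpha M\times(M\times\boldsymbol H)-(v\cdot\nabla)M-\gamma M\times(v\cdot\nabla)M\\
&-(\xi\cdot\nabla)M-\kappa M\times(\xi\cdot\nabla)M .
\end{aligned}
\end{equation}
The noise is called Galilean if $\kappa=0$. It acts in the same way as the mean current if $\kappa=\gamma$.

Bi-harmonic exchange has been studied for the harmonic map type flow in \cite{La}, for LLG with heat-bath noise in \cite{CM}, and for LLG coupled to a kinetic current in \cite{DM}. The closest work is that of Goldys, Jiao and Melcher \cite{GJM}, which we quote in its arXiv version. For $d=2,3$ they prove that \eqref{intro} has a pathwise unique global solution with polynomial moments. They assume that $\kappa=0$, that the noise takes values in $H^4$, and that $v\in W^{2,\infty}$ is divergence free. They leave open whether solutions exist for $\kappa\ne0$, and whether the highest-order It\^o and Stratonovich corrections then cancel. For the second order equation on the line, non-Galilean noise of small covariance is treated in \cite{GJL}.

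In this paper we extend the theorem of \cite{GJM} in two directions.
\begin{itemize}
\item For $\kappa=0$ we lower the regularity of the noise from $H^4$ to $H^2$ if $d=2$, and to $H^{7/3}$ if $d=3$. Neither space consists of Lipschitz fields. Below $H^2$ there is in general no solution in the class used in \cite{GJM}. The mean current only has to lie in $L^3+L^\infty$, and the moment bounds become exponential (stretched exponential at the endpoint $H^{7/3}$).
\item For every $\kappa$ we obtain a unique maximal solution. It is global for $d=1$, without smallness assumptions. For $d=2,3$ the probability of blow-up before a given time is at most $\exp(-c|\kappa|^{-2(4-d)/3})$ when $\kappa$ is small.
\end{itemize}
Two questions remain open: almost sure global existence for $\kappa\neq0$ and $d=2,3$, and global existence for $d=3$ with noise in $H^s$, $2\le s<7/3$. Concerning the first, we show that the cancellation asked about in \cite{GJM} fails on the torus, even after the dissipation is taken into account.

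The main step is a Morrey estimate. A noise mode $g$ feeds energy into the system at a rate controlled by
\[
\int\big(|\nabla g|^2|\nabla^2M|^2+|\nabla^2g|^2|\nabla M|^2\big)\dd x .
\]
If $\nabla g$ is unbounded, Sobolev interpolation gives a superlinear power of the energy, which does not exclude blow-up. We prove instead that, for $d=2,3$, $r\le1$ and every sphere-valued map,
\[
\int_{B_r}|\nabla^2M|^2\dd x\le Cr^{(4-d)/3}\big(\cE+\cE^{1/4}\|M\times\Delta^2M\|_{L^2}\big),\qquad \cE\simeq1+\|M-e_3\|_{H^2}^2 .
\]
The right-hand side grows only linearly in the energy once the dissipation has been used. The proof tests $\Delta^2M$ with radial inner variations. This idea comes from the monotonicity formulae for bi-harmonic maps in high dimensions \cite{CWY,An}; see \cite{MN} for a parabolic formula in low dimensions. We also use the local theory of Agresti and Veraar \cite{AV}, an elementary trace inequality of the type found in \cite{AH}, and a logarithmic frequency splitting as in \cite{BG}.

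Section \ref{S2} contains the equation and the results. We construct local solutions in Section \ref{S3}, derive the estimates in Section \ref{S4}, and complete the proofs in Section \ref{S5}. Appendix \ref{SA} collects two elliptic lemmas, and Appendix \ref{SB} gives the example on the torus.

\section{Problem formulation and results}\label{S2}

\subsection{Notation and the equation}
Let $d\in\{1,2,3\}$, and let $D$ be $\R^d$ or $\T^d=\R^d/2\pi\mathbb Z^d$. Function spaces are taken over $D$. We write $\|\cdot\|$ and $\lb\cdot,\cdot\rb$ for the norm and scalar product of $L^2$, and we sum over repeated spatial indices. We set $\nabla_g=g\cdot\nabla$ and $m=M-e_3$.

Fix $\alpha>0$, $h\ge0$, $\gamma,\kappa\in\R$, a vector field $v\in L^3+L^\infty$, and an initial map $M_0$ with $|M_0|=1$ and $M_0-e_3\in H^2$. Let $W_k$ be independent Brownian motions on a filtered probability space satisfying the usual conditions. The noise is $\xi=\sum_kg_k\dot W_k$ with vector fields $g_k$, and we put
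\[
q_s^2:=\sum_k\|g_k\|_{H^s}^2 .
\]
The hypothesis of \cite{GJM} is $q_4<\infty$. With $U_k=\nabla_{g_k}M$ and $Ju=M\times u$, define
\begin{align*}
f(M)&=(J+\alpha J^2)(\Delta M-he_3)-(1+\gamma J)\nabla_vM, &
F(M)&=(J+\alpha J^2)\Delta^2M+f(M),\\
G_k(M)&=-(1+\kappa J)U_k, &
S_k(M)&=(1+\kappa J)^2\nabla_{g_k}U_k+\kappa^2(M\times U_k)\times U_k .
\end{align*}
Since $S_k(M)=G_k'(M)G_k(M)$, the It\^o form of the Stratonovich equation \eqref{intro} is
\begin{equation}\label{sllg}
\dd M=\Big(F(M)+\frac12\sum_kS_k(M)\Big)\dd t+\sum_kG_k(M)\dd W_k,\qquad M(0)=M_0 .
\end{equation}
For $m\in H^2$ we interpret $M\times\Delta^2M$ through $\lb M\times\Delta^2M,\varphi\rb=\lb\Delta M,\Delta(\varphi\times M)\rb$, $\varphi\in H^2$.

Let $\cM$ be the set of maps with $|M|=1$ and $m\in H^4$. We write
\begin{gather*}
\cE=1+\tfrac12\|m\|^2+\tfrac12\|\Delta M\|^2,\qquad \tau=-M\times(M\times\Delta^2M),\\
\Lambda=-4\,\partial_iM\cdot\partial_i\Delta M-2|\nabla^2M|^2-|\Delta M|^2 .
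\end{gather*}
Whether or not $|M|=1$, direct computation gives
\begin{equation}\label{ids}
M\cdot\Delta^2M=\tfrac12\Delta^2|M|^2+\Lambda,\qquad M\cdot S_k+|G_k|^2=\tfrac12\nabla_{g_k}^2|M|^2 .
\end{equation}
For $M\in\cM$ we therefore have
\begin{equation}\label{sphere}
\Delta^2M=\tau+\Lambda M,\qquad M\cdot S_k=-|G_k|^2,\qquad |\nabla M|^2=-M\cdot\Delta M\le|\Delta M| .
\end{equation}
In particular $\|\nabla M\|_{L^4}^4\le2\cE$. Constants $c,C>0$ may depend on $D,\alpha,h,\gamma,v$, and on upper bounds for $|\kappa|$ and for the quantity $q_s$ in use. They never depend on $M$.

\subsection{Main results}

\begin{definition}\label{def}
Let $\sigma$ be a finite stopping time. An adapted process $M$ is a solution on $[0,\sigma]$ if, almost surely,
\begin{enumerate}
\item[(i)] $|M|=1$, $m\in C([0,\sigma];L^2)\cap L^\infty(0,\sigma;H^2)$ and $M\times\Delta^2M\in L^2(0,\sigma;L^2)$;
\item[(ii)] the integrated form of \eqref{sllg} holds in $L^2$ for all $t\le\sigma$.
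\end{enumerate}
A process $M$ on $[0,\zeta)$ is a maximal solution if it is a solution on $[0,\sigma_n]$ for some stopping times $\sigma_n\uparrow\zeta$, and if every solution on any interval $[0,\sigma]$ satisfies $\sigma\le\zeta$ and agrees with $M$ on $[0,\sigma)$.
\end{definition}

This is the solution class of \cite{GJM} without the moment conditions. Pathwise uniqueness is part of the definition of a maximal solution.

\begin{theorem}\label{Tloc}
Let $q_2<\infty$ and $\kappa\in\R$. Then \eqref{sllg} has a maximal solution. Almost surely $\zeta>0$,
\[
m\in C([0,\zeta);H^2)\cap L^2_{\rm loc}([0,\zeta);H^4),
\]
and $\sup_{t<\zeta}\|m(t)\|_{H^2}=\infty$ if $\zeta<\infty$.
\end{theorem}

\begin{theorem}\label{Tglob}
Assume one of the following:
\begin{enumerate}
\item[(a)] $d=2$, $\kappa=0$ and $q_2<\infty$;
\item[(b)] $d=3$, $\kappa=0$ and $q_{7/3}<\infty$;
\item[(c)] $d=1$, $\kappa\in\R$ and $q_3<\infty$.
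\end{enumerate}
Then $\zeta=\infty$ almost surely. For each $T>0$ there are $c_T>0$ and $\theta\in(0,1]$ such that
\[
\E\exp(c_T\,\Xi_T^{\theta})<\infty,\qquad \Xi_T:=\sup_{t\le T}\|m(t)\|_{H^2}+\|M\times\Delta^2M\|_{L^2(0,T;L^2)} .
\]
One can take $\theta=1$ in (a) and (c), and also in (b) if $q_s<\infty$ for some $s>7/3$. Moreover, $\|m\|_{L^2(0,T;H^4)}$ has finite moments of all orders, and $m\in C^a([0,T];L^2)$ almost surely for every $a<1/2$.
\end{theorem}

\begin{theorem}\label{Tlife}
Let $d=2,3$ and $A>0$. There are $c,C>0$, depending only on $A,D,\alpha,h,\gamma,v$, such that for $0<|\kappa|\le A$, $0<q_4\le A$ and all $T>0$,
\[
\P(\zeta\le T)\le\exp\Big(-\frac{c}{q_4^2}\Big[e^{-CT}\big(|\kappa|q_4\big)^{-2(4-d)/3}-\cE(M_0)^{1/2}\Big]\Big).
\]
\end{theorem}

The bound is useful both for small $\kappa$ at fixed noise intensity and for weak noise at fixed $\kappa$.

Functions in $H^2$ are continuous, and they vanish at infinity when $D=\R^d$. Hence Theorem \ref{Tloc} has the following consequence.

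\begin{corollary}
Almost surely, $M(t)$ is homotopic to $M_0$ for all $t<\zeta$, through maps tending to $e_3$ at infinity if $D=\R^d$. In cases (a) and (b) of Theorem \ref{Tglob}, the degree and the Hopf invariant on $\R^2$ and $\R^3$, respectively, are conserved for all time.
\end{corollary}

The next statement marks the limits of these results. We denote by $\cL(M)$ the drift in It\^o's formula for $\cE(M)$; see \eqref{ito} below.

\begin{proposition}\label{Psharp}
\begin{enumerate}
\item[(i)] There is a field $g_1\in W^{1,\infty}\cap\bigcap_{s<2}H^s$ with the following property. If $g_k=0$ for $k\ge2$, $\kappa\in\R$ and $\partial_1M_0\not\equiv0$, then every solution on $[0,\sigma]$ has $\sigma=0$ almost surely.
\item[(ii)] Let $D=\T^d$ with $d=2,3$. Let $\kappa\ne0$, $g_1=e_1$ and $g_k=0$ for $k\ge2$. There are smooth maps $M_n\in\cM$ and a constant $c_0>0$ such that $\tau(M_n)=0$, $\cE(M_n)\to\infty$ and $\cL(M_n)\ge c_0\,\cE(M_n)^{3/2}$.
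\end{enumerate}
\end{proposition}

On $\R^d$ the condition in (i) excludes only $M_0\equiv e_3$. Thus the exponent $2$ in Theorem \ref{Tloc} and in Theorem \ref{Tglob}(a) is optimal for Definition \ref{def}. Part (ii) rules out the energy inequality on which Theorem \ref{Tglob} and \cite{GJM} rely. It does not assert that blow-up occurs.

\section{Local solutions}\label{S3}

Throughout this section $q_2<\infty$.

\subsection{An equation without constraint}
We use the following special case of \cite[Theorem 3.3]{AV}. It corresponds to the triple $H^4\subset H^2\subset L^2$ and to the parameters $\rho=1$, $\beta=3/4$ of that paper. Consider
\begin{equation}\label{abs}
\dd u+A_0(u)u\dd t=B(u)\dd t+\sum_k\Gamma_k(u)\dd W_k,\qquad u(0)\in H^2,
\end{equation}
where $A_0(u)$ is linear and $B(0)=\Gamma_k(0)=0$. Suppose that for each $n$ there are $c_n,C_n>0$ such that the following hold whenever $\|u\|_{H^2},\|w\|_{H^2}\le n$ and $y\in H^4$ (with $u,w\in H^4$ in the last line):
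\begin{gather}
\lb A_0(w)y,(1-\Delta)^2y\rb\ge c_n\|y\|_{H^4}^2-C_n\|y\|_{H^2}^2,\label{av1}\\
\|A_0(w)y\|\le C_n\|y\|_{H^4},\qquad \|(A_0(u)-A_0(w))y\|\le C_n\|u-w\|_{H^2}\|y\|_{H^4},\label{av2}\\
\|B(u)-B(w)\|+\|\Gamma(u)-\Gamma(w)\|_{\ell^2(H^2)}\le C_n(1+\|u\|_{H^3}+\|w\|_{H^3})\|u-w\|_{H^3}.\label{av3}
\end{gather}
Then \eqref{abs} has a unique maximal solution with paths in $C([0,\zeta);H^2)\cap L^2_{\rm loc}([0,\zeta);H^4)$, and
\begin{equation}\label{avblow}
\sup_{t<\zeta}\|u(t)\|_{H^2}^2+\int_0^\zeta\|u\|_{H^4}^2\dd t=\infty\quad\text{a.s. on }\{\zeta<\infty\}.
\end{equation}
In particular $\zeta>0$ almost surely.

We apply this result with $u(0)=M_0-e_3$ and
\begin{align*}
A_0(w)y&=\alpha\Delta^2y-(e_3+w)\times\Delta^2y+\alpha\big(4\partial_iw\cdot\partial_i\Delta y+2\partial_{ij}w\cdot\partial_{ij}y+\Delta w\cdot\Delta y\big)(e_3+w),\\
B(u)&=f(e_3+u)+\tfrac12\textstyle\sum_kS_k(e_3+u),\qquad \Gamma_k(u)=G_k(e_3+u).
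\end{align*}
Thus $-A_0(m)m=M\times\Delta^2M-\alpha\Delta^2M+\alpha\Lambda M$. By \eqref{sphere}, the equations \eqref{abs} and \eqref{sllg} coincide on $\cM$.

\begin{lemma}
These coefficients satisfy \eqref{av1}--\eqref{av3}.
\end{lemma}

\begin{proof}
The bracket in $A_0$ is bounded in $L^2$ by
\[
C\|\nabla w\|_{L^4}\|\nabla^3y\|_{L^4}+C\|\nabla^2w\|\,\|\nabla^2y\|_{L^\infty}\le C\|w\|_{H^2}\|y\|_{H^{15/4}} .
\]
Together with $H^2\hookrightarrow L^\infty$ this gives \eqref{av2}. The cross product in $A_0$ is orthogonal to $\Delta^2y$. Hence the left-hand side of \eqref{av1} is at least $\alpha\|\Delta^2y\|^2-C_n\|y\|_{H^4}\|y\|_{H^{15/4}}$, and \eqref{av1} follows by interpolation.

Up to polynomial factors in $u$, the terms of $B(u)$ are $u$, $\nabla^2u$, $v\nabla u$, $g_kg_k\nabla^2u$, $g_k\nabla g_k\nabla u$ and $g_kg_k\nabla u\nabla u$. Since $H^1\hookrightarrow L^4\cap L^6$, the map $B:H^2\to L^2$ is Lipschitz on bounded sets. Finally, $H^2$ is an algebra, so
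\[
\|\Gamma_k(u)-\Gamma_k(w)\|_{H^2}\le C_n\|g_k\|_{H^2}\big(\|u-w\|_{H^3}+\|u-w\|_{H^2}\|w\|_{H^3}\big).
\]
This proves \eqref{av3}.
\end{proof}

From now on $(m,\zeta)$ denotes the maximal solution of \eqref{abs}, and $M=e_3+m$.

\subsection{Vector length}

\begin{lemma}\label{Llength}
Almost surely $|M(t)|=1$ for all $t<\zeta$.
\end{lemma}

\begin{proof}
Let $z=|M|^2-1$, which has the same regularity as $m$. Apply It\^o's formula to $\int\varphi|M|^2\dd x$ for test functions $\varphi$. By \eqref{ids},
\[
\dd z=\Big(-\alpha\Delta^2z+2\alpha\Lambda z-\nabla_vz+\frac12\sum_k\nabla_{g_k}^2z\Big)\dd t-\sum_k\nabla_{g_k}z\dd W_k,\qquad z(0)=0 .
\]
We have
\[
\|\Lambda z\|+\|\nabla_vz\|+\sum_k\|\nabla_{g_k}^2z\|\le C(1+\|\Lambda\|)\|z\|_{H^2},\qquad \sum_k\|\nabla_{g_k}z\|^2\le C\|z\|\,\|z\|_{H^2}.
\]
It\^o's formula and Young's inequality therefore bound the drift of $\|z\|^2$ by $C(1+\|\Lambda\|^2)\|z\|^2$. Here $\|\Lambda\|\le C\|m\|_{H^2}\|m\|_{H^4}$ is locally square integrable on $[0,\zeta)$. Consequently
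\[
\|z(t)\|^2\exp\Big(-C\int_0^t(1+\|\Lambda\|^2)\dd s\Big)
\]
is a non-negative local supermartingale starting at zero. It therefore vanishes identically.
\end{proof}

\section{Uniform estimates}\label{S4}

\subsection{A Morrey estimate}
In this subsection $d=2,3$ and $M\in\cM$ is a fixed map. Set
\[
\nu=\frac{4-d}{3},\qquad K=\cE+\cE^{1/4}\|\tau\|,\qquad \mu(r)=\sup_y\int_{B_r(y)}|\nabla^2M|^2\dd x .
\]

\begin{proposition}\label{Pmorrey}
We have $\mu(r)\le CKr^\nu$ for $0<r\le1$. Moreover,
\begin{equation}\label{H3}
\|\nabla^3M\|^2\le C\big(\cE^{1/2}\|\tau\|+K^{1/(2\nu)}\cE\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $r_0=K^{-1/(4\nu)}\le1$ and $\Theta=\sup_{r_0\le r\le1}r^{-\nu}\mu(r)<\infty$.

\textbf{Step 1.} Radii $r\in[r_0,1]$.

The matrix $\Sigma_{il}=\partial_{ij}M\cdot\partial_{lj}M$ is symmetric and non-negative, with trace $|\nabla^2M|^2$. For a smooth compactly supported field $X$, the vector $\nabla_XM$ is tangent to the sphere. Hence $\lb\tau,\nabla_XM\rb=\lb\nabla^2M,\nabla^2\nabla_XM\rb$, and one integration by parts gives
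\begin{equation}\label{stress}
\lb\tau,\nabla_XM\rb=\int\Big(2\,\partial_iX_l\,\Sigma_{il}-\frac12(\dv X)|\nabla^2M|^2\Big)\dd x+\int\partial_{ij}X_l\;\partial_{ij}M\cdot\partial_lM\dd x .
\end{equation}
Take the centre of the ball to be the origin. Fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$, and let
\[
X=\chi\,\omega\,x,\qquad \omega=(r^2+|x|^2)^{-\nu/2},\qquad b=\frac{|x|^2}{r^2+|x|^2}.
\]
Since $\nu\le1$, the field $X$ is bounded uniformly in $r$. The left-hand side of \eqref{stress} is thus at most $C\|\tau\|\,\|\nabla M\|_{L^4}\le CK$. The contribution of $B_2\setminus B_1$ to the right-hand side is $O(\cE)$.

On $B_1$ the matrix $\nabla X$ is symmetric. It has the eigenvalue $\omega$ with multiplicity $d-1$, and the eigenvalue $\omega(1-\nu b)$. So the first integrand in \eqref{stress} is at least
\[
\omega\Big(2(1-\nu b)-\frac{d-\nu b}{2}\Big)|\nabla^2M|^2=\frac{4-d}{2}\,(1-b)\,\omega\,|\nabla^2M|^2 .
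\]
This identity is the reason for the choice of $\nu$. The last expression is non-negative on $B_1$, and it is at least $cr^{-\nu}|\nabla^2M|^2$ on $B_r$.

For the second integral we use $|\nabla^2X|\le C(r+|x|)^{-1-\nu}$ and, by \eqref{sphere}, $|\nabla M|\le C|\nabla^2M|^{1/2}$. Split $B_1$ into $B_r$ and dyadic annuli with outer radii $R\in[r,1]$. By H\"older's inequality, the integral over $B_1$ is bounded by
\[
C\sum_RR^{-1-\nu}R^{d/4}(\Theta R^\nu)^{3/4}=C\Theta^{3/4}\sum_RR^{-\nu}\le C\Theta^{3/4}r_0^{-\nu}=C\Theta^{3/4}K^{1/4}.
\]
Taking the supremum over the centre and over $r$ gives $\Theta\le C(K+\Theta^{3/4}K^{1/4})$. Hence $\Theta\le CK$.

\textbf{Step 2.} Radii $r<r_0$.

By Step 1, $\mu(r_0)\le CKr_0^\nu=Cr_0^{d-4}$. Thus Lemma \ref{Lell} applies at the scale $r_0$, and it gives
\[
\mu(r)\le Cr^d\big(r_0^{-4}+r_0^{4-d}\|\tau\|^2\big)\le Cr^\nu\big(r_0^{-4\nu}+r_0^{4-\nu}\|\tau\|^2\big).
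\]
Since $4-\nu\ge4\nu$, we have $r_0^{4-\nu}\le1/K$. Also $\|\tau\|\le K$. Hence $\mu(r)\le CKr^\nu$.

The same lemma gives $\|\Delta^2M\|\le C(\|\tau\|+r_0^{-2}\cE^{1/2})$. Now \eqref{H3} follows from $\|\nabla^3M\|^2\le\|\Delta M\|\,\|\Delta^2M\|$.
\end{proof}

For a vector field $g\in H^2$, in any dimension $d\le3$, define
\[
\Pi(g)=\int\big(|\nabla g|^2|\nabla^2M|^2+|\nabla^2g|^2|\nabla M|^2\big)\dd x .
\]
By Sobolev embedding, $\Pi(g)\le C\|m\|_{H^4}^2\|g\|_{H^2}^2$.

\begin{lemma}\label{Ltrace}
If $d=2$, then $\Pi(g)\le CK\|g\|_{H^2}^2$. If $d=3$, then $\Pi(g)\le C_sK\|g\|_{H^s}^2$ for $s>7/3$, and for every integer $N\ge1$,
\begin{equation}\label{endpoint}
\Pi(g)\le C\big(NK+4^{-N/3}\|m\|_{H^4}^2\big)\|g\|_{H^{7/3}}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $a_r$ be the mean of $\nabla M$ over $B_r(y)$, for dyadic $r\le1$. Poincar\'e's inequality and Proposition \ref{Pmorrey} give
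\[
\int_{B_r(y)}|\nabla M-a_r|^2\dd x\le CKr^{2+\nu},\qquad |a_r-a_{r/2}|^2\le CKr^{2+\nu-d}.
\]
Also $|a_1|^2\le CK$. The exponent $2+\nu-d$ equals $2/3$ for $d=2$ and $-2/3$ for $d=3$. Summing over dyadic radii, we obtain
\begin{equation}\label{grad}
\|\nabla M\|_{L^\infty}^2\le CK\quad(d=2),\qquad \sup_y\int_{B_r(y)}|\nabla M|^2\dd x\le CKr^{7/3}\quad(d=3).
\end{equation}

Next let $u$ have Fourier support in $\{|\xi|\le2^{j+1}\}$, where $j\ge0$. Then $u=\psi_j*u$ with $\psi_j=2^{jd}\psi(2^j\cdot)$ for a fixed Schwartz function $\psi$. (On the torus we convolve periodic functions over $\R^d$.) Hence $|u|^2\le C|\psi_j|*|u|^2$. Suppose that $\int_B\phi^2\le CK2^{-ja}$ for all balls $B$ of radius $2^{-j}$. Covering $\R^d$ by such balls gives $|\psi_j|*\phi^2\le CK2^{j(d-a)}$, and therefore
\[
\|\phi u\|^2\le CK2^{j(d-a)}\|u\|^2 .
\]

Let $g=\sum_{j\ge0}P_jg$ be a Littlewood--Paley decomposition. With $\phi=|\nabla^2M|$ and $a=\nu$ we get
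\[
\big\||\nabla^2M|\,\nabla P_jg\big\|\le CK^{1/2}2^{j(2d+1)/3}\|P_jg\| .
\]
For $d=2$ the exponent is $5/3<2$. Summing over $j$, and using \eqref{grad} for the other term of $\Pi$, proves the first claim.

For $d=3$ we also take $\phi=|\nabla M|$, $a=7/3$ and $u=\nabla^2P_jg$. Together the two bounds give
\[
\Pi(P_jg)^{1/2}\le CK^{1/2}2^{7j/3}\|P_jg\| .
\]
Since $\Pi^{1/2}$ is a seminorm, summation proves the claim for $s>7/3$. For \eqref{endpoint}, apply the Cauchy--Schwarz inequality to the terms with $j<N$. The remaining part $g'=\sum_{j\ge N}P_jg$ satisfies $\|g'\|_{H^2}\le C2^{-N/3}\|g\|_{H^{7/3}}$ and $\Pi(g')\le C\|m\|_{H^4}^2\|g'\|_{H^2}^2$.
\end{proof}

\subsection{The drift of the energy}
We return to $d\le3$. It\^o's formula for the square of the norm in the triple $H^4\subset H^2\subset L^2$ \cite[Theorem 4.2.5]{LR} gives, for $t<\zeta$,
\begin{equation}\label{ito}
\begin{gathered}
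\dd\cE=\cL(M)\dd t+\dd I,\qquad \dd I=\sum_k\lb\tau+m,G_k\rb\dd W_k,\\
\cL(M)=\Big\lb\Delta^2M+m,F+\frac12\sum_kS_k\Big\rb+\frac12\sum_k\big(\|\Delta G_k\|^2+\|G_k\|^2\big).
\end{gathered}
\end{equation}
For $M\in\cM$ the vectors $f$ and $G_k$ are tangent, and $F=M\times\tau-\alpha\tau+f$. Using $|M\times e_3|\le|m|$, \eqref{sphere} and Sobolev embedding, we find
\[
\|f\|+\sum_k\|S_k\|\le C\cE^{1/2},\qquad \sum_k\|G_k\|^2\le C\sum_k\|g_k\|_{L^4}^2\|\nabla M\|_{L^4}^2\le Cq_2^2\cE^{1/2}.
\]
Define $\cQ(Y)=\|\Delta Y\|^2-\int\Lambda|Y|^2\dd x$. By \eqref{sphere}, $\lb\Delta^2M,S_k\rb+\|\Delta G_k\|^2=\lb\tau,S_k\rb+\cQ(G_k)$. Therefore
\begin{gather}
\cL(M)=-\alpha\|\tau\|^2+\frac12\sum_k\cQ(G_k)+O\big(\cE^{1/2}\|\tau\|+\cE\big),\label{drift}\\
\dd\lb I\rb\le Cq_2^2\,\cE^{1/2}\big(\|\tau\|^2+\cE\big)\dd t .\label{qv}
\end{gather}

In the next two lemmas we fix $M\in\cM$ and a single field $g$. We write $U=\nabla_gM$, $V=M\times U$ and $G=-U-\kappa V$.

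\begin{lemma}\label{Lgal}
For $g\in H^2$ we have $|\cQ(U)|\le C\,\Pi(g)+C\|g\|_{H^2}^2\,\cE^{1/2}\|\tau\|$.
\end{lemma}

\begin{proof}
First let $g$ and $m$ be smooth and compactly supported, without the constraint $|M|=1$. For small $t$ put $M_t=M\circ(\mathrm{id}+tg)^{-1}$, and let $w=\nabla_gg$. At $t=0$ we have $\partial_tM_t=-U$ and $\partial_t^2M_t=\nabla_gU+\nabla_wM$. Hence
\begin{equation}\label{second}
\frac{\mathrm d^2}{\mathrm dt^2}\Big|_{t=0}\frac12\|\Delta M_t\|^2=\|\Delta U\|^2+\lb\Delta^2M,\nabla_gU+\nabla_wM\rb .
\end{equation}
On the other hand, let $Dg$ be the Jacobian matrix of $g$ and let $a=(1+tDg)^{-1}$. A change of variables gives
\[
\|\Delta M_t\|^2=\int\big|a_{ji}\partial_j(a_{li}\partial_lM)\big|^2\det(1+tDg)\dd x .
\]
Here $a_{ji}\partial_j(a_{li}\partial_lM)=\Delta M+tL_1+t^2L_2+O(t^3)$, where
\[
|L_1|+\frac{|L_2|}{|\nabla g|}\le C\big(|\nabla g||\nabla^2M|+|\nabla^2g||\nabla M|\big)
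\]
and $L_2=0$ wherever $\nabla g=0$. The coefficient of $t^i$ in the determinant is $O(|\nabla g|^i)$. So the right-hand side of \eqref{second} is at most $C\,\Pi(g)$ in absolute value. By density, this inequality extends to $g\in H^2$ and $m\in H^4$.

If $|M|=1$, then $M\cdot\nabla_gU=-|U|^2$ and $M\cdot\nabla_wM=0$. The right-hand side of \eqref{second} then equals $\cQ(U)+\lb\tau,\nabla_gU+\nabla_wM\rb$. Finally, $\|\nabla_gU\|+\|\nabla_wM\|\le C\|g\|_{H^2}^2\cE^{1/2}$.
\end{proof}

\begin{lemma}\label{Lnon}
For every $\kappa\in\R$,
\begin{align}
\cQ(G)&\le C\|g\|_{H^4}^2\big(\cE^{1/2}\|\tau\|+\cE+\kappa^2\|\nabla^3M\|^2\big) &&\text{if } d=2,3,\label{non23}\\
\cQ(G)&\le C\|g\|_{H^3}^2\big(\cE^{1/2}\|\tau\|+\cE\big) &&\text{if } d=1.\label{non1}
\end{align}
\end{lemma}

\begin{proof}
Since $U\cdot V=0$ and $|U|=|V|$,
\begin{equation}\label{split}
\cQ(G)=(1+\kappa^2)\cQ(U)+2\kappa\lb\Delta U,\Delta V\rb+\kappa^2\big(\|\Delta V\|^2-\|\Delta U\|^2\big).
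\end{equation}
In both cases $g\in W^{2,\infty}$, so $\Pi(g)\le C\|g\|_{W^{2,\infty}}^2\cE$. Lemma \ref{Lgal} thus bounds the first term.

\textbf{Step 1.} Dimensions $d=2,3$.

Let $\mathcal C=\Delta\nabla_g-\nabla_g\Delta=2\,\partial_ig_j\,\partial_{ij}+\nabla_{\Delta g}$. Write $\Delta U=\nabla_g\Delta M+\mathcal CM$ and integrate by parts. The vector $\nabla_gV=M\times\nabla_gU$ is tangent, so
\begin{equation}\label{cross}
\lb\Delta U,\Delta V\rb=-\lb\tau,\nabla_gV\rb+\lb\mathcal CM,\Delta V\rb+\lb\Delta M,\mathcal CV-(\dv g)\Delta V\rb .
\end{equation}
By \eqref{sphere} and the Gagliardo--Nirenberg inequality,
\[
\int|\nabla M|^2|\nabla^2M|^2\dd x\le C\|\nabla^2M\|_{L^3}^3\le C\|m\|_{L^\infty}\|m\|_{H^3}^2\le C\|m\|_{H^3}^2 .
\]
Hence
\[
\|V\|_{H^1}\le C\|g\|_{H^4}\cE^{1/2},\qquad \|V\|_{H^2}\le C\|g\|_{H^4}\big(\cE^{1/2}+\|\nabla^3M\|\big).
\]
Insert these bounds in \eqref{cross} and \eqref{split}. Since $2|\kappa|\cE^{1/2}\|\nabla^3M\|\le\cE+\kappa^2\|\nabla^3M\|^2$, we obtain \eqref{non23}.

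\textbf{Step 2.} Dimension $d=1$.

Here $U=gM'$ and $V''=M\times U''+gM'\times M''$. The field $j=M\times M'''-M'\times M''$ satisfies
\[
j'=M\times\tau,\qquad U''\cdot V''=-g^2j\cdot M''',\qquad j\cdot M'=\big((M\times M'')\cdot M'\big)' .
\]
Three integrations by parts give
\[
\lb U'',V''\rb=\int(M\times\tau)\cdot\big(g^2M''-(g^2)'M'\big)\dd x+\int(g^2)'''\,(M\times M'')\cdot M'\dd x .
\]
Since $\|M'\|_{L^\infty}\le C\cE^{1/2}$, this is bounded in absolute value by the right-hand side of \eqref{non1}.

Next, $M\cdot M'=0$ and $M\cdot M''=-|M'|^2$ imply
\[
|V''|^2-|U''|^2=-(M\cdot U'')^2+2|M'|^2\,U\cdot U''+g^2|M'\times M''|^2 .
\]
Dropping the first term and integrating the second by parts, we get
\[
\|V''\|^2-\|U''\|^2\le\int\big(-2|M'|^2|U'|^2-4(M'\cdot M'')\,U\cdot U'+g^2|M'|^2|M''|^2\big)\dd x .
\]
From $U'=gM''+g'M'$ we have
\[
|U'|^2\ge\tfrac34g^2|M''|^2-3(g')^2|M'|^2,\qquad (M'\cdot M'')\,U\cdot U'\ge-\tfrac14(g')^2|M'|^4 .
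\]
Therefore $\|V''\|^2-\|U''\|^2\le7\int(g')^2|M'|^4\dd x\le C\|g\|_{H^3}^2\cE$. This proves \eqref{non1}.
\end{proof}

\subsection{An exponential bound}
We may assume $q_2>0$, since otherwise the argument below is deterministic.

\begin{lemma}\label{Lexp}
Let $\sigma\le\zeta$ be a stopping time and let $C_0,C_1\ge0$. Suppose that, almost surely and for almost every $t<\sigma$,
\begin{equation}\label{lyap}
\cL(M)\le-\frac\alpha2\|\tau\|^2+C_1\cE+C_0\,\cE\log\cE .
\end{equation}
Put $p(t)=\frac12e^{-C_0t}$, $\lambda=C_1+1$ and
\[
Y_t=e^{-\lambda t}\cE^{p}+\frac\alpha4\int_0^te^{-\lambda s}p\,\cE^{p-1}\|\tau\|^2\dd s .
\]
Then for all $x>0$,
\[
\P\Big(\sup_{t<\sigma}Y_t\ge\cE(M_0)^{1/2}+x\Big)\le\exp(-cx/q_2^2).
\]
\end{lemma}

\begin{proof}
Let $Z=\cE^p$ and $\mathcal D=p\,\cE^{p-1}\|\tau\|^2$, and apply It\^o's formula to $Z$. The second order term is non-positive because $p<1$. The term containing $p'=-C_0p$ cancels the logarithmic term of \eqref{lyap}. Hence
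\[
\dd Y\le-e^{-\lambda t}\Big(\frac\alpha4\mathcal D+Z\Big)\dd t+\dd\tilde I,\qquad \dd\tilde I=e^{-\lambda t}p\,\cE^{p-1}\dd I .
\]
By \eqref{qv} and $\cE^{p-1/2}\le1$, we have $\dd\lb\tilde I\rb\le Cq_2^2e^{-\lambda t}(\mathcal D+Z)\dd t$. So for $\eta=c/q_2^2$ with $c$ small,
\[
Y_t-Y_0\le\tilde I_t-\frac\eta2\lb\tilde I\rb_t,\qquad t<\sigma .
\]
The process $\exp(\eta\tilde I-\frac12\eta^2\lb\tilde I\rb)$ is a non-negative local martingale starting at $1$. The maximal inequality, applied along a localising sequence for $\zeta$, proves the claim.
\end{proof}

\section{Proofs of the main results}\label{S5}

\subsection{Proof of Theorem \ref{Tloc}}
By Lemma \ref{Llength}, the process constructed in Section \ref{S3} solves \eqref{sllg} and has the stated regularity.

Let $\tilde M=e_3+\tilde m$ be any solution on $[0,\sigma]$. Lemma \ref{Lreg} and \eqref{H4} give $\tilde m\in L^2(0,\sigma;H^4)$. The drift of $\tilde m$ then lies in $L^2(0,\sigma;L^2)$, and its diffusion coefficient lies in $L^2(0,\sigma;\ell^2(H^2))$. After localisation, \cite[Theorem 4.2.5]{LR} shows that $\tilde m$ is continuous in $H^2$. Thus $\tilde m$ solves \eqref{abs}. The maximality of $m$ gives $\sigma\le\zeta$ and $\tilde m=m$ on $[0,\sigma)$.

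For the blow-up criterion, let
\[
\sigma_R=\zeta\wedge\inf\{t<\zeta:\cE(M(t))\ge R\}.
\]
For $t<\sigma_R$, interpolation and \eqref{H4} give
\[
\sum_k\cQ(G_k)\le C_R\big(\|m\|_{H^3}^2+\|\Lambda\|\big)\le C_R\|m\|_{H^4}\le C_R(1+\|\tau\|).
\]
By \eqref{drift}, the inequality \eqref{lyap} holds up to $\sigma_R$, with $C_0=0$ and with $C_1$ depending on $R$. Lemma \ref{Lexp} and \eqref{H4} show that $\int_0^{\sigma_R}\|m\|_{H^4}^2\dd t<\infty$ almost surely on $\{\zeta<\infty\}$. By \eqref{avblow}, we have $\sigma_R<\zeta$ on this event for every integer $R$. \qed

\subsection{Proof of Theorem \ref{Tglob}}
We verify \eqref{lyap} with $\sigma=\zeta$.

Note that $K\le\cE+\cE^{1/2}\|\tau\|$. In case (a), and in case (b) with $s>7/3$, Lemmas \ref{Lgal} and \ref{Ltrace} therefore give
\[
\sum_k\cQ(G_k)\le C\big(\cE^{1/2}\|\tau\|+\cE\big).
\]
In case (c) the same bound follows from \eqref{non1}. By \eqref{drift} and Young's inequality, \eqref{lyap} holds with $C_0=0$.

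At the endpoint in (b), we use \eqref{endpoint} with $N=N_0+\lceil6\log_2\cE\rceil$, where $N_0\ge1$ is a fixed integer. By \eqref{H4},
\[
4^{-N/3}\|m\|_{H^4}^2\le C\,4^{-N_0/3}\big(\|\tau\|^2+\cE\big).
\]
For $N_0$ large, this term uses at most a quarter of the dissipation in \eqref{drift}. Since $N\le C\cE^{1/4}$, we also have
\[
NK\le C\big(\cE+\cE\log\cE+\cE^{1/2}\|\tau\|\big).
\]
Hence \eqref{lyap} holds with some $C_0>0$.

In all cases Lemma \ref{Lexp} shows that $Y^*=\sup_{t<\zeta}Y_t$ has an exponential tail. Since $\cE\ge1$ and $p$ is non-increasing,
\[
\sup_{t<T\wedge\zeta}\cE\le\big(e^{\lambda T}Y^*\big)^{1/p(T)} .
\]
Theorem \ref{Tloc} now gives $\zeta=\infty$. Moreover,
\[
\int_0^T\|\tau\|^2\dd t\le C_TY^*\sup_{t\le T}\cE^{1-p(T)}\le C_T(Y^*)^{1/p(T)} .
\]
Thus $\Xi_T^\theta\le C_TY^*$ with $\theta=2p(T)=e^{-C_0T}$, which proves the exponential moment bound.

The moments in $L^2(0,T;H^4)$ follow from \eqref{H4}. The drift of $m$ lies in $L^2(0,T;L^2)$, so its time integral belongs to $C^{1/2}([0,T];L^2)$. The quantity $\sup_{t\le T}\sum_k\|G_k\|^2$ has moments of all orders. The Burkholder--Davis--Gundy inequality and Kolmogorov's criterion then give the H\"older continuity of the stochastic integral. \qed

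\subsection{Proof of Theorem \ref{Tlife}}
Let $R=(|\kappa|q_4)^{-4\nu}$. We may assume $e^{-CT}R^{1/2}>\cE(M_0)^{1/2}$, since otherwise the bound is trivial. For $t<\sigma_R$ we have $\kappa^2q_4^2\le\cE^{-1/(2\nu)}$. Thus \eqref{non23} and \eqref{H3} give
\[
\sum_k\cQ(G_k)\le C\Big(\cE^{1/2}\|\tau\|+\cE\,(K/\cE)^{1/(2\nu)}\Big).
\]
Now $K/\cE\le1+\cE^{-1/2}\|\tau\|$ and $1/(2\nu)\le3/2<2$. By Young's inequality, \eqref{lyap} holds up to $\sigma_R$, with $C_0=0$ and with $C_1$ depending only on $A,D,\alpha,h,\gamma,v$.

On $\{\zeta\le T\}$ the energy reaches the level $R$ before time $T$, by Theorem \ref{Tloc}. On this event $\sup_{t<\sigma_R}Y_t\ge e^{-\lambda T}R^{1/2}$. Lemma \ref{Lexp} and $q_2\le q_4$ give the result with $C=\lambda$. \qed

\subsection{Proof of Proposition \ref{Psharp}(i)}
Let $\omega=e^{-|x|^2}$ on $\R^d$ and $\omega=1$ on $\T^d$. Define
\[
\phi_0=\sum_{j\ge1}4^{-j}\cos(2^jx_1),\qquad \phi=\omega\phi_0,\qquad g_1=\phi\,e_1 .
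\]
Then $g_1\in W^{1,\infty}\cap H^s$ for all $s<2$. In particular, $G_1$ and $S_1$ belong to $L^2$ whenever $m\in H^2$. For any test function $\eta$, the pairing of $\partial_1^2\phi_0$ with $\eta\cos(2^jx_1)$ tends to $-\frac12\int\eta$ as $j\to\infty$. By the Riemann--Lebesgue lemma, $\phi$ is not in $H^2$ on any ball.

Let $M$ be a solution on $[0,\sigma]$, and let $\mathcal B$ be its drift. Lemma \ref{Lreg} and \eqref{H4} give $m\in L^2(0,\sigma;H^4)$. The function $t\mapsto\|m(t)\|_{H^2}$ is bounded and lower semicontinuous. By stopping, we may therefore assume that $\sigma$, $\sup_{t\le\sigma}\|m\|_{H^2}$ and $\|m\|_{L^2(0,\sigma;H^4)}$ are bounded by a constant. Let $J_\epsilon$ be a standard mollifier. It\^o's formula for $\|\Delta J_\epsilon m\|^2$ yields
\[
\E\int_0^\sigma\|\Delta J_\epsilon G_1\|^2\dd t\le\E\|\Delta m(\sigma)\|^2+2\,\E\int_0^\sigma\|\Delta^2m\|\,\|\mathcal B\|\dd t ,
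\]
and the right-hand side is finite and independent of $\epsilon$. So almost surely $G_1\in H^2$ for almost every $t<\sigma$.

For almost every such $t$ we have $G_1=-\phi Y$, where $Y=(1+\kappa J)\partial_1M\in H^3$ is continuous. Near a point where $Y\ne0$, the function $\phi=-G_1\cdot Y/|Y|^2$ would be in $H^2$. This is impossible, so $Y=0$ and hence $\partial_1M(t)=0$. Continuity in $L^2$ gives $\partial_1M_0=0$ on $\{\sigma>0\}$. This event is therefore null. \qed

\appendix

\section{Preliminary estimates}\label{SA}

Here $d\le3$, and $\mu(r)=\sup_y\int_{B_r(y)}|\nabla^2M|^2\dd x$ as before. Both lemmas are subcritical elliptic estimates of a standard kind; compare \cite{La}.

\begin{lemma}\label{Lell}
Let $M\in\cM$ and $0<r\le1$, and suppose that $\mu(r)\le Ar^{d-4}$. Then
\[
\|\Delta^2M\|\le C_A\big(\|\tau\|+r^{-2}\|\Delta M\|\big),\qquad \|\nabla^2M\|_{L^\infty}\le C_A\big(r^{-2}+r^{2-d/2}\|\tau\|\big).
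\]
In particular, every $M\in\cM$ satisfies
\begin{equation}\label{H4}
\|m\|_{H^4}\le C\big(\|\tau\|+\cE^{5/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. This enlarges the torus, but the constants below do not depend on its size. On any unit ball $B$, the hypothesis and \eqref{sphere} bound $\|\nabla M\|_{L^4(B)}$ and $\|\nabla^2M\|_{L^2(B)}$ in terms of $A$. The embedding $H^2(B)\hookrightarrow W^{1,4}(B)\cap L^\infty(B)$ is compact. Hence, for every $\delta>0$,
\begin{equation}\label{lam}
\begin{aligned}
\|\Lambda\|_{L^2(B)}&\le C_A\big(\|\nabla^3M\|_{L^4(B)}+\|\nabla^2M\|_{L^\infty(B)}\big)\\
&\le\delta\|\nabla^4M\|_{L^2(B)}+C_{A,\delta}\|\nabla^2M\|_{L^2(B)} .
\end{aligned}
\end{equation}
Square this inequality and integrate over the centre of $B$. Since $\Delta^2M=\tau+\Lambda M$ and $\|\nabla^4M\|=\|\Delta^2M\|$, the first estimate follows for small $\delta$.

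Next let $S=\sup_y\|M\|_{H^4(B_1(y))}<\infty$. We have the interior estimate
\[
\|M\|_{H^4(B_1)}\le C\big(\|\Delta^2M\|_{L^2(B_2)}+\|M\|_{L^2(B_2)}\big).
\]
Cover $B_2$ by unit balls and use \eqref{lam}. This gives $S\le C\|\tau\|+C\delta S+C_{A,\delta}$. Thus $S\le C_A(1+\|\tau\|)$, and Sobolev embedding proves the second estimate.

For \eqref{H4}, apply the first estimate with $r=\cE^{-1/(4-d)}$ and $A=2$.
\end{proof}

\begin{lemma}\label{Lreg}
If $|M|=1$, $m\in H^2$ and $Y:=M\times\Delta^2M\in L^2$, then $m\in H^4$.
\end{lemma}

\begin{proof}
Write a test function as $\psi=(M\times\psi)\times M+\chi M$ with $\chi=\psi\cdot M$. Using $M\cdot\Delta M=-|\nabla M|^2$, we find
\[
\lb\Delta M,\Delta\psi\rb=\lb Y,M\times\psi\rb+\int\Big(\chi|\Delta M|^2+\partial_i\chi\,\big(2\,\partial_iM\cdot\Delta M+\partial_i|\nabla M|^2\big)\Big)\dd x .
\]
Hence $\Delta^2M=Y\times M+Q_0+\dv Q_1$. Here $|Q_0|\le C|\nabla^2M|^2$, and $Q_1$ is trilinear in $M$, $\nabla M$ and $\nabla^2M$. We improve the regularity in three steps.

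First, $Q_0\in L^1\subset H^{-7/4}$ and $Q_1\in L^{4/3}\subset H^{-3/4}$. So $m\in H^{9/4}$.

It follows that $\nabla^2M\in L^{12/5}$ and $\nabla M\in L^{12}$. Then $Q_0\in L^{6/5}\subset H^{-1}$ and $Q_1\in L^2$, so $m\in H^3$.

Now $\nabla M\in L^\infty$ and $\nabla^2M\in L^4$. Thus $Q_0\in L^2$ and $Q_1\in H^1$, which gives $m\in H^4$.
\end{proof}

\section{On the torus}\label{SB}

We prove Proposition \ref{Psharp}(ii). Let $g=e_1$ and suppose that $\tau(M)=0$. Then $\cQ(U)=0$ by Lemma \ref{Lgal}, and $\lb\Delta U,\Delta V\rb=0$ by \eqref{cross}. By \eqref{split} and \eqref{drift},
\[
\cL(M)=\frac{\kappa^2}{2}\cQ(V)+O(\cE),\qquad V=M\times\partial_1M .
\]
Replacing $M$ by $M_n(x)=M(nx)$ preserves the equation $\tau=0$. It multiplies $\|\Delta M\|^2$ by $n^4$ and $\cQ(V)$ by $n^6$. It therefore suffices to find one smooth map with $\tau=0$ and $\cQ(V)>0$, and then to take $n$ large.

Let $\ell$ be a positive integer and $\epsilon=\ell^{-2}$. For a function $\vartheta(y)$ such that $\vartheta(y)-y$ is $2\pi$-periodic, set
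\[
M^\vartheta(x)=(\sin\vartheta\cos x_1,\ \sin\vartheta\sin x_1,\ \cos\vartheta),\qquad \vartheta=\vartheta(\ell x_2).
\]
Denote by $\partial_\vartheta M^\vartheta$ the derivative of this vector with respect to the angle $\vartheta$. Then
\[
\Delta M^\vartheta=(\ell^2\vartheta''-\sin\vartheta\cos\vartheta)\,\partial_\vartheta M^\vartheta-\big(\ell^2(\vartheta')^2+\sin^2\vartheta\big)M^\vartheta .
\]
So $\|\Delta M^\vartheta\|^2$ is a positive multiple of
\[
\mathcal I_\epsilon(\vartheta)=\int_0^{2\pi}\Big((\vartheta''-\epsilon\sin\vartheta\cos\vartheta)^2+\big((\vartheta')^2+\epsilon\sin^2\vartheta\big)^2\Big)\dd y .
\]
By the direct method, $\mathcal I_\epsilon$ has a minimiser $\vartheta_\epsilon$ with $\vartheta_\epsilon(0)\in[0,2\pi]$. Its Euler--Lagrange equation is a semilinear fourth order ODE, so $\vartheta_\epsilon$ is smooth.

For $M=M^{\vartheta_\epsilon}$, the vector $\Delta^2M$ has the form $(a(x_2)\cos x_1,\ a(x_2)\sin x_1,\ b(x_2))$. It therefore lies in the span of $M$ and $\partial_\vartheta M$. Its component along $\partial_\vartheta M$ depends only on $x_2$, and it vanishes by the Euler--Lagrange equation. Thus $\tau(M)=0$.

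We have $V=-\sin\vartheta_\epsilon\,\partial_\vartheta M$. The path $t\mapsto M^{\vartheta_\epsilon+t\sin\vartheta_\epsilon}$ has initial velocity $-V$ and initial acceleration $-|V|^2M$. Hence $\cQ(V)$ is a positive multiple of
\[
\delta_\epsilon:=\frac{\mathrm d^2}{\mathrm dt^2}\Big|_{t=0}\mathcal I_\epsilon(\vartheta_\epsilon+t\sin\vartheta_\epsilon).
\]
Jensen's inequality and comparison with $\vartheta(y)=y$ give
\[
2\pi+\|\vartheta_\epsilon''-\epsilon\sin\vartheta_\epsilon\cos\vartheta_\epsilon\|_{L^2(0,2\pi)}^2\le\mathcal I_\epsilon(\vartheta_\epsilon)\le2\pi+O(\epsilon).
\]
Along a subsequence $\ell\to\infty$, it follows that $\vartheta_\epsilon\to y+y_0$ in $H^2(0,2\pi)$ for some constant $y_0$. With $\varphi=\sin(y+y_0)$ we obtain
\[
\delta_\epsilon\to\int_0^{2\pi}\big(2(\varphi'')^2+12(\varphi')^2\big)\dd y=14\pi>0 .
\]
So $\cQ(V)>0$ for some large $\ell$. \qed

\end{document}
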